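\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\S}{\mathbf{S}}

\begin{document}

\title[A short proof of asymptotic circularity]{A short proof of asymptotic circularity for immortal area-preserving curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Miura showed that a closed planar curve which moves for all time by the area-preserving curve shortening flow, or by the surface diffusion flow of any order, converges exponentially to a possibly multiply covered circle. We give a short, self-contained proof. It rests on one differential inequality for the isoperimetric defect and one energy inequality, which has the same form at every order and requires no smallness. No compactness argument, multilinear interpolation estimate, or stability estimate near circles is used. The proof also gives a faster decay rate for the curvature and an explicit bound on the life span of solutions with zero area.
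\end{abstract}

\maketitle

\section{Introduction}

Convergence proofs for higher order flows of curves often have three stages. One finds a time at which the curve is nearly circular, shows that it stays so, and then estimates the derivatives of the curvature by interpolation. Miura \cite{Miura} followed this route to determine the limit of every immortal area-preserving curvature flow, and thereby answered a question of Escher--Ito \cite{EI05} on curves of zero area.

Here we prove Miura's theorem directly from two differential inequalities, both valid along every solution. The tools are the Leibniz rule, Parseval's identity, and the inequalities of Cauchy--Schwarz and Wirtinger.

\subsection{Area-preserving curvature flows}

Fix an integer $m\geq0$ and put $\S^1=\R/\Z$. We consider smooth families of immersions $\gamma:\S^1\times[0,T)\to\R^2$ satisfying
\begin{equation}\label{eq:flow}\tag{$m$-ACF}
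    \partial_t\gamma=(-1)^m\partial_s^{2m}(k-\bar{k})\,\nu.
\end{equation}
The parameter $s$ is arclength, $\nu$ is the unit tangent $\tau=\gamma_s$ rotated counterclockwise by $\pi/2$, the curvature $k$ is defined by $\tau_s=k\nu$, and $\bar{k}$ is its arclength mean. The equation is Gage's flow \cite{Gage86} for $m=0$, Mullins' surface diffusion flow \cite{Mullins57} for $m=1$, and the polyharmonic flow of Parkins--Wheeler \cite{PW16} for $m\geq2$. A solution is \emph{immortal} if $T=\infty$.

The length, signed area and rotation number are
\[
    L=\int_\gamma ds,\qquad A=-\frac12\int_\gamma\langle\gamma,\nu\rangle\,ds,\qquad N=\frac{1}{2\pi}\int_\gamma k\,ds,
\]
and their initial values are $L_0,A_0,N_0$. We orient the curve so that $N_0\geq0$, and set
\[
    c:=(2\pi/L_0)^{2m+2},\qquad N_*:=\max\{N_0,1\}.
\]

\subsection{Asymptotic circularity and life span}

We prove the following form of \cite[Theorem 1.1]{Miura}.

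\begin{theorem}[Asymptotic circularity]\label{thm:main}
    Let $m\geq0$ and let $\gamma$ be an immortal solution to \eqref{eq:flow}. Then, for all $t\geq0$,
    \begin{align}
        & L(t)^2\geq4\pi N_0A_0>0, \label{eq:main1}\\
        & L(t)^2-4\pi N_0A_0\leq(L_0^2-4\pi N_0A_0)\,e^{-2N_0ct}, \label{eq:main2}\\
        & \|\partial_s^j(k-\bar{k})\|_\infty(t)\leq C_je^{-N_0ct}\quad(j\geq0). \label{eq:main3}
    \end{align}
    Moreover, there are a constant-speed reparametrization $\eta$ of $\gamma$ and an $N_0$-fold circle $\eta_\infty$, with center $P_\infty$, such that
    \begin{align}
        & \|\eta(\cdot,t)-\eta_\infty\|_{C^j(\S^1)}\leq C_je^{-N_0ct}\quad(j\geq0), \label{eq:main4}\\
        & \left|\frac1L\int_\gamma\gamma\,ds-P_\infty\right|\leq C_0e^{-N_0ct}. \label{eq:main5}
    \end{align}
    The constants $C_j$ depend only on $m$, $j$ and $\gamma$.
\end{theorem}

\begin{remark}
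    In \cite{Miura}, estimates \eqref{eq:main3} and \eqref{eq:main5} have $e^{-ct/4}$ in place of $e^{-N_0ct}$. Since \eqref{eq:main1} forces $N_0\geq1$, Theorem \ref{thm:main} contains the whole of that statement.
\end{remark}

The proof of \eqref{eq:main1} also makes the blowup criteria of \cite[Corollary 1.3]{Miura} quantitative, including the case $A_0=0$ raised by Escher--Ito.

\begin{corollary}[Life span]\label{cor:life}
    Let $\gamma$ solve \eqref{eq:flow} on $[0,T)$. If $N_0=0$ or $A_0\leq0$, then
    \[
        T\leq\frac{1}{2(m+1)N_*c}.
    \]
    If $L_0^2<4\pi N_0A_0$, then $T\leq L_0^2/\big(2N_0c\,(4\pi N_0A_0-L_0^2)\big)$.
\end{corollary}

Before \cite{Miura}, convergence was studied under the assumption $A_0\neq0$, by Nagasawa--Nakamura \cite{NN19,NN21} for $m=0$, by Nakamura \cite{Nakamura} for $N_0=1$, and by Chou \cite{Chou03} and Wheeler \cite{Wheeler22} for $m=1$. Recent work on related flows includes \cite{MW26,McW26}. The only earlier proof of the full theorem that we know of is Miura's, and ours differs from it as follows.

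\begin{itemize}
    \item \emph{Estimates \eqref{eq:main1} and \eqref{eq:main2}.} Miura obtains \eqref{eq:main1} from a $C^1$-limit of rescaled curves along a sequence of times. He then deduces \eqref{eq:main2} from an inequality of Nagasawa--Nakamura. We observe that the same computation gives \eqref{eq:main1} too, if one keeps the absolute value and the power of $L$ in it. The limit argument is then unnecessary.
    \item \emph{Estimate \eqref{eq:main3}.} Following \cite{W13,PW16}, Miura controls the curvature oscillation by interpolation estimates of Dziuk--Kuwert--Sch\"atzle type \cite{DKS02}. He shows by a continuity argument that it stays small, proves that it decays, and then uses a second family of estimates for the derivatives. We replace all of this by Lemma \ref{lem:energy} and one induction. This is the main simplification. It comes from using the constant-speed parameter, in which the nonlinearity is the derivative of a single product, and from starting the induction at the norm that measures the dissipation of length.
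    \item \emph{Estimate \eqref{eq:main5}.} The center of mass needs no evolution equation of its own, because the parametrized curves converge.
\end{itemize}

Section \ref{sec:prelim} rewrites the flow in the constant-speed parameter and proves the Nagasawa--Nakamura inequality. Section \ref{sec:immortal} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:life}. The cited works are mentioned for attribution only, and none of their results is assumed.

\section{Preliminaries}\label{sec:prelim}

Let $\gamma$ be any solution to \eqref{eq:flow}. By continuity, $N=N_0$ at all times. Define a smooth family $\eta(y,t)$, $y\in\S^1$, by
\[
    \eta(\sigma(x,t),t)=\gamma(x,t),\qquad \sigma(x,t):=\frac{1}{L(t)}\int_0^x|\gamma_x(x',t)|\,dx'.
\]
From now on all quantities are functions of $(y,t)$, and time derivatives are taken at fixed $y$. We write $\partial:=\partial_y=L\partial_s$. Spatial integrals and norms refer to the measure $dy$ on $\S^1$, and $\|f\|_{H^j}^2:=\sum_{i=0}^j\|\partial^if\|_2^2$. Put
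\[
    w:=Lk,\qquad u:=w-2\pi N_0,\qquad v:=(-1)^m\partial^{2m}u,\qquad E_r:=\|\partial^ru\|_2^2.
\]
Then $u=L(k-\bar{k})$ and $v$ have mean zero, and
\begin{equation}\label{eq:frenet}
    \eta_y=L\tau,\qquad \tau_y=w\nu,\qquad \nu_y=-w\tau.
\end{equation}
With $a\times b:=\det(a,b)$ we have $\tau\times\nu=1$ and $2A=\int\eta\times\eta_y$.

Wirtinger's inequality states that $2\pi\|f\|_2\leq\|\partial f\|_2$ for scalar or vector-valued $f$ of mean zero. In particular,
\begin{equation}\label{eq:wirtinger}
    4\pi^2E_r\leq E_{r+1}\quad(r\geq0).
\end{equation}
We also use that $\|f\|_\infty\leq\|\partial f\|_1$ whenever $f$ has a zero.

The first lemma is the tangent angle--length formulation of the flow, familiar from Hou--Lowengrub--Shelley \cite{HLS94}.

\begin{lemma}\label{lem:equations}
    Let $\beta$ be the periodic function determined by
    \begin{equation}\label{eq:beta}
        \beta_y=wv-\int wv,\qquad \beta(0,t)=0.
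    \end{equation}
    Then $A=A_0$ at all times, and
    \begin{align}
        L^{2m+1}\eta_t&=v\nu+\beta\tau, \label{eq:eta}\\
        L^{2m+1}L'&=-E_m, \label{eq:L}\\
        L^{2m+2}u_t&=\partial(v_y+\beta w). \label{eq:u}
    \end{align}
\end{lemma}

\begin{proof}
    The normal velocity in \eqref{eq:flow} is $L^{-2m-1}v$. By the chain rule, \eqref{eq:eta} holds with $\beta=-L^{2m+2}\sigma_t$, which is periodic and vanishes at $y=0$. Write $\tau=(\cos\theta,\sin\theta)$, so that $\theta_y=w$ and $\tau_t=\theta_t\nu$. Differentiating \eqref{eq:eta} in $y$ and using \eqref{eq:frenet}, we get
    \[
        L^{2m+1}(L'\tau+L\theta_t\nu)=(\beta_y-wv)\tau+(v_y+\beta w)\nu.
    \]
    The tangential component and its integral give \eqref{eq:beta} and \eqref{eq:L}, because $\int wv=\int uv=E_m$. The normal component gives \eqref{eq:u}, because $u_t=\partial\theta_t$. Finally, $A'=\int\eta_t\times\eta_y=-L^{-2m}\int v=0$.
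\end{proof}

Define the isoperimetric defect $D:=L^2-4\pi N_0A_0$, whose sign is not known in advance. For $N_0\geq1$ the next inequality is \cite[Lemma 2.5]{NN21}, proved there with Fourier series. We derive it from Steiner's formula for the area of a parallel curve. The same parallel curve enters the definition of the quantity $\widetilde I_{-1}$ in \cite{NN21}.

\begin{lemma}\label{lem:defect}
    At every time, $4\pi^2N_*|D|\leq L^2E_0$.
\end{lemma}

\begin{proof}
    If $N_0=0$, then $D=L^2$. Since $\tau$ has mean zero, $E_0=\|\tau_y\|_2^2\geq4\pi^2$, as required.

    If $N_0\geq1$, put $z:=2\pi N_0\eta+L\nu$, so that $z_y=-Lu\tau$. Integration by parts gives $\int\eta\times\nu_y=\int\nu\times\eta_y=-L$, and $\int\nu\times\nu_y=\int w=2\pi N_0$. Hence
    \[
        \int z\times z_y=8\pi^2N_0^2A_0-4\pi N_0L^2+2\pi N_0L^2=-2\pi N_0D.
    \]
    The integral is unchanged if we subtract from $z$ its mean. By the Cauchy--Schwarz and Wirtinger inequalities, $2\pi N_0|D|\leq\frac{1}{2\pi}\|z_y\|_2^2=\frac{1}{2\pi}L^2E_0$.
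\end{proof}

\section{Immortal solutions}\label{sec:immortal}

\subsection{Asymptotic isoperimetry}

By \eqref{eq:L}, both $L$ and $D$ are nonincreasing. Combining \eqref{eq:L}, \eqref{eq:wirtinger} and Lemma \ref{lem:defect}, we obtain along every solution
\begin{equation}\label{eq:ode}
    D'=-2L^{-2m}E_m\leq-2N_*\Big(\frac{2\pi}{L}\Big)^{2m+2}|D|\leq-2N_*c\,|D|.
\end{equation}

\begin{lemma}\label{lem:isoperimetry}
    An immortal solution satisfies \eqref{eq:main1}, \eqref{eq:main2}, and
    \begin{equation}\label{eq:start}
        \int_t^\infty E_m\,dt'\leq\tfrac12L_0^{2m}D(0)\,e^{-2N_0ct}\quad(t\geq0).
    \end{equation}
\end{lemma}

\begin{proof}
    Consider first a solution on any interval $[0,T)$. If $N_0A_0\leq0$, then $D\geq L^2$, and \eqref{eq:ode} gives
    \[
        (L^{2m+2})'=(m+1)L^{2m}D'\leq-2(m+1)N_*(2\pi)^{2m+2}.
    \]
    As $L$ remains positive,
    \begin{equation}\label{eq:life1}
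        T\leq\frac{1}{2(m+1)N_*c}.
    \end{equation}
    If $D(t_0)<0$ for some $t_0$, then $|D|\geq|D(t_0)|$ at all later times. So $(L^2)'=D'\leq-2N_*c|D(t_0)|$ on $[t_0,T)$, and
    \begin{equation}\label{eq:life2}
        T-t_0\leq\frac{L_0^2}{2N_*c\,|D(t_0)|}.
    \end{equation}

    For $T=\infty$ both cases are excluded, which is \eqref{eq:main1}. Now \eqref{eq:ode} gives $D'\leq-2N_0cD$, and hence \eqref{eq:main2}. Integrating $E_m\leq-\frac12L_0^{2m}D'$ over $[t,\infty)$ gives \eqref{eq:start}.
\end{proof}

Corollary \ref{cor:life} consists of \eqref{eq:life1} and the case $t_0=0$ of \eqref{eq:life2}.

\begin{remark}
    For $D\geq0$, inequality \eqref{eq:ode} is the computation in \cite[Lemma 3.2]{Miura}. The argument for \eqref{eq:life1} is Polden's \cite{Polden} when $N_0=0$; see also \cite[Section 2]{Miura}. The argument for \eqref{eq:life2} follows \cite[Theorem 3.1]{NN21}, where $m=0$.
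\end{remark}

\subsection{Exponential smooth convergence}

The following energy inequality holds however large the curvature is.

\begin{lemma}\label{lem:energy}
    For each integer $r\geq m$ there is $C=C(m,r,N_0)$ such that every solution to \eqref{eq:flow} satisfies
    \begin{equation}\label{eq:energy}
        L^{2m+2}E_r'+\tfrac12E_{r+m+1}\leq C(1+E_r)^{2m+2}E_r.
    \end{equation}
\end{lemma}

\begin{proof}
    Put $j:=r-m\geq0$, so that $\partial^{j+1}v=(-1)^m\partial^{r+m+1}u$. Using \eqref{eq:u} and integrating by parts $m+1$ times, we find
    \begin{equation}\label{eq:linear}
    \begin{split}
        L^{2m+2}E_r'&=2\int\partial^ru\;\partial^{r+1}(v_y+\beta w)\\
        &=-2\int\partial^{j+1}v\,\big(\partial^{j+1}v+\partial^j(\beta w)\big)\\
        &\leq-E_{r+m+1}+\|\partial^j(\beta w)\|_2^2.
    \end{split}
    \end{equation}

    For $0\leq i\leq j$ the function $\partial^i\beta$ has a zero, by \eqref{eq:beta} if $i=0$ and by Rolle's theorem otherwise. Thus \eqref{eq:beta}, the Leibniz rule and the Cauchy--Schwarz inequality give
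    \begin{equation}\label{eq:betabound}
        \|\partial^i\beta\|_\infty\leq\|\partial^{i+1}\beta\|_1\leq2\|\partial^i(wv)\|_1\leq C\|w\|_{H^j}\|v\|_{H^j}.
    \end{equation}
    By \eqref{eq:wirtinger} we have $\|w\|_{H^j}^2\leq C(1+E_r)$ and $\|v\|_{H^j}^2\leq CE_{r+m}$. A second use of the Leibniz rule therefore gives
    \[
        \|\partial^j(\beta w)\|_2^2\leq C\|w\|_{H^j}^4\|v\|_{H^j}^2\leq ME_{r+m},\qquad M:=C(1+E_r)^2.
    \]

    Finally, $M\xi^m\leq\frac12\xi^{m+1}+2^mM^{m+1}$ for all $\xi\geq0$, as one sees by separating the cases $\xi\geq2M$ and $\xi<2M$. Taking $\xi=(2\pi n)^2$, $n\in\Z$, in Parseval's identity for $\partial^ru$ yields
    \[
        ME_{r+m}\leq\tfrac12E_{r+m+1}+2^mM^{m+1}E_r.
    \]
    Together with \eqref{eq:linear}, this proves \eqref{eq:energy}.
\end{proof}

The factor $E_r$ on the right of \eqref{eq:energy} lets decay pass from each order to the next at the same rate. The time averaging in the next proof is the standard device behind the uniform Gronwall lemma \cite[Chapter III]{Temam}. From here on, constants may depend on $m$, $\gamma$ and the order of differentiation, but not on $t$.

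\begin{lemma}\label{lem:decay}
    An immortal solution satisfies $E_r(t)\leq C_re^{-2N_0ct}$ for all $r\geq0$ and $t\geq0$.
\end{lemma}

\begin{proof}
    By \eqref{eq:wirtinger} it suffices to treat $r\geq m$. We have $0<\sqrt{4\pi N_0A_0}\leq L\leq L_0$ by \eqref{eq:main1}, and $E_{r+1}\leq E_{r+m+1}$. So \eqref{eq:energy} implies
    \begin{equation}\label{eq:step}
        E_r'+\delta E_{r+1}\leq C(1+E_r)^{2m+2}E_r,\qquad\delta:=\tfrac12L_0^{-2m-2}.
    \end{equation}
    We argue by induction on $r$ with the hypothesis
    \begin{equation}\label{eq:tail}
        \int_t^\infty E_r\,dt'\leq Ce^{-2N_0ct}\quad(t\geq0),
    \end{equation}
    which for $r=m$ is \eqref{eq:start}.

    Assume \eqref{eq:tail}. The function $\Phi(\xi):=\int_0^\xi(1+\rho)^{-2m-2}\,d\rho$ satisfies
    \[
        2^{-2m-2}\min\{\xi,1\}\leq\Phi(\xi)\leq\xi\quad(\xi\geq0),
    \]
    and \eqref{eq:step} gives $\frac{d}{dt}\Phi(E_r)\leq CE_r$. For $t\geq1$, integrate this over $[t_1,t]$ and then average over $t_1\in[t-1,t]$. The result is
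    \[
        \Phi(E_r(t))\leq(1+C)\int_{t-1}^tE_r\,dt'\leq C'e^{-2N_0ct}.
    \]
    Hence $E_r(t)\leq C_re^{-2N_0ct}$ for large $t$, and for all $t\geq0$ after enlarging $C_r$. In particular $E_r$ is bounded, so integrating \eqref{eq:step} gives
    \[
        \delta\int_t^\infty E_{r+1}\,dt'\leq E_r(t)+C\int_t^\infty E_r\,dt'\leq C'e^{-2N_0ct}.
    \]
    This is \eqref{eq:tail} for $r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Estimates \eqref{eq:main1} and \eqref{eq:main2} are in Lemma \ref{lem:isoperimetry}. They show that $L$ decreases to $L_\infty:=\sqrt{4\pi N_0A_0}>0$. Each $\partial^ju$ has mean zero, so Lemma \ref{lem:decay} gives
    \[
        \|\partial^ju\|_\infty\leq E_{j+1}^{1/2}\leq C_je^{-N_0ct}\quad(j\geq0).
    \]
    Since $\partial_s^j(k-\bar{k})=L^{-j-1}\partial^ju$, this proves \eqref{eq:main3}.

    It also follows that $w$ is bounded in every $C^j$, and so are $\tau$ and $\nu$ by \eqref{eq:frenet}. The $C^j$-norm of $v$ is at most $C_je^{-N_0ct}$, and the same holds for $\beta$ by \eqref{eq:betabound}. Hence \eqref{eq:eta} gives $\|\eta_t\|_{C^j}\leq C_je^{-N_0ct}$. Integrating in time, we obtain a smooth closed curve $\eta_\infty$ satisfying \eqref{eq:main4}. It has constant speed $L_\infty$ and constant curvature $2\pi N_0/L_\infty$, so it is an $N_0$-fold circle with center $P_\infty=\int\eta_\infty\,dy$. Since $\frac1L\int_\gamma\gamma\,ds=\int\eta\,dy$, estimate \eqref{eq:main5} follows from \eqref{eq:main4} with $j=0$.
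\end{proof}

The argument above takes immortality as given. Miura's estimate for the curvature oscillation has a second use in \cite{Miura}, where it produces immortal solutions from nearly circular, rotationally symmetric curves. That separate result is not addressed here.

\end{document}
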